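\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Ef}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Daw}{\operatorname{Daw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Best constants in $L_p$-Poincar\'e inequalities]{Best constants in noncommutative $L_p$-Poincar\'e inequalities}
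\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find best constants in the $L_p$-Poincar\'e inequalities for trace-symmetric quantum Markov semigroups. A spectral gap $\lambda$ gives the coefficient $\max\{\sqrt2,p/2\}/\sqrt\lambda$, which is optimal for every $p>2$. A modified logarithmic Sobolev inequality with constant $\alpha$ gives $\min\{\sqrt{2p},\kappa\sqrt{p+3}\}/\sqrt\alpha$, where $\kappa=1.0820\ldots$ is twice the maximum of Dawson's integral. The factor $\sqrt2$ is the best one valid for all $p\ge2$, and $\kappa$ is the best one as $p\to\infty$. Neither ergodicity nor a diffusion property is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $L_p$-Poincar\'e inequality bounds the centered moments of a function by the moments of its gradient. For classical diffusions, a spectral gap gives a coefficient of order $p$, and a logarithmic Sobolev inequality gives one of order $\sqrt p$ (cf. \cite{AS,CGR}). The exponential and Gaussian measures show that these orders are correct.

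Gao, Junge, Xu and Zhang \cite{GJXZ} recently obtained both orders for quantum Markov semigroups on finite von Neumann algebras. The purpose of this paper is to pass from the optimal orders to the optimal constants.

We now describe the setting. Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A quantum Markov semigroup is a weak$^*$ continuous semigroup $(T_t)$ of normal unital completely positive maps on $\M$ which are self-adjoint on $L_2(\M)$. Write $T_t=e^{-tA}$ on $L_2(\M)$, and let $\Ef(x,y)=\langle A^{1/2}x,A^{1/2}y\rangle$. Let $\N$ be the fixed-point algebra and $E:\M\to\N$ the trace-preserving conditional expectation. Our two hypotheses are normalized as in \cite{GJXZ}. The first is
\begin{equation}\tag{PI}\label{PI}
\lambda\|x-Ex\|_2^2\le\Ef(x,x),\qquad x\in\dom(A^{1/2}).
\end{equation}
The second is that, for positive invertible $x\in\M\cap\dom(A^{1/2})$,
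\begin{equation}\tag{MLSI}\label{MLSI}
\alpha\Ent_E(x)\le\Ef(x,\log x),
\end{equation}
where $\Ent_E(x)=\tau(x\log x)-\tau(Ex\log Ex)$. On the set $\A=\{x\in\M_{\rm sa}:x,x^2\in\dom(A)\}$, the carr\'e du champ is
\[
\Gamma(x,x)=\tfrac12\big((Ax)^*x+x^*Ax-A(x^*x)\big)\in L_2(\M)_+ .
\]
Finally, put
\[
\Daw(z)=e^{-z^2}\int_0^ze^{s^2}\dd s,\qquad \kappa=2\max_{z>0}\Daw(z)=1.0820\ldots
\]

\begin{theorem}\label{main}
Let $2\le p<\infty$ and $x\in\A$.
\begin{enumerate}[(i)]
\item If \eqref{PI} holds with $\lambda>0$, then
\begin{equation}\label{main1}
\|x-Ex\|_p\le\frac{\max\{\sqrt2,\,p/2\}}{\sqrt\lambda}\,\|\Gamma(x,x)^{1/2}\|_p .
\end{equation}
For every $p>2$ the numerator is best possible, even among ergodic semigroups on commutative algebras.
\item If \eqref{MLSI} holds with $\alpha>0$, then
\begin{equation}\label{main2}
\|x-Ex\|_p\le\frac{\min\{\sqrt{2p},\,\kappa\sqrt{p+3}\}}{\sqrt\alpha}\,\|\Gamma(x,x)^{1/2}\|_p .
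\end{equation}
The least numerator $K_p$ valid for all such semigroups satisfies
\begin{equation}\label{main3}
\sup_{p\ge2}\frac{K_p}{\sqrt p}=\sqrt2,\qquad\lim_{p\to\infty}\frac{K_p}{\sqrt p}=\kappa .
\end{equation}
\end{enumerate}
\end{theorem}

The corresponding numerators in \cite[Theorem 1.1]{GJXZ} are $\sqrt2\,p$ and $2\sqrt{2p}$. Since the best numerator in \eqref{main1} at $p=2$ is $1$ by definition, part (i) settles the spectral gap case for all $p\ge2$. Part (ii) gives the best bound of the form $C\sqrt{p/\alpha}$ and the exact asymptotics. We do not determine $K_p$ at an individual $p>2$. For $p<2$ neither hypothesis yields an inequality of this type; see Remark \ref{below2}.

The two parts have different proofs. For (i) we apply \eqref{PI} to $\sgn(x)|x|^{p/2}$, where $Ex=0$. This test function is classical, but its conditional mean is an error term. We bound the error by the Schwarz lemma and absorb it into the deficit in Young's inequality. For $p\ge4$ this requires a correction of the test function with a coefficient in $\N$. For (ii) we add elements $b\in\N_+$ to $x$ so as to increase $\|(x+b)_+\|_p$ as fast as possible. A Beckner inequality bounds the speed from below, while $Ex=0$ limits the total growth. Comparing the two produces Dawson's integral.

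Earlier noncommutative results include those of Ben Efraim and Lust-Piquard \cite{ELP} for CAR algebras and of Junge and Zeng \cite{JZ} under curvature conditions. Under \eqref{PI}, the best previous numerator known to us is due to Junge and Wang \cite{JW}, who extended the matrix-valued result of Huang and Tropp \cite{HT}. It is $p/\sqrt2$ for $p\ge3$, with a further factor $\sqrt2$ for $2<p<3$. Under \eqref{MLSI}, the argument of Aida and Stroock \cite{AS} gives $\sqrt{2(p-1)}$ for classical diffusions, and \eqref{main2} improves on this for $p\ge7$. Classical jump processes were treated through Beckner inequalities by Adamczak, Polaczyk and Strzelecki \cite{APS}. More recently, Arhancet \cite{Ar} derived $L_p$-Poincar\'e inequalities from reverse Riesz estimates, and Ercan \cite{Er} derived matrix Laplace transform bounds from complete MLSI.

We take two tools from \cite{GJXZ}: the finite-time bimodule, which goes back to \cite{CS}, and the passage from MLSI to Beckner inequalities. We also note that an uncompiled passage in the source file of \cite{GJXZ} mentions an asymptotic coefficient through a label bearing Dawson's name. No statement or proof of that result is included there.

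Section \ref{sec:pre} collects trace inequalities and chain rule estimates. We prove \eqref{main1} in Section \ref{sec:PI} and \eqref{main2} in Section \ref{sec:MLSI}. The examples of Section \ref{sec:ex} establish the optimality statements.

\smallskip
{\bf Notation.} We write $p'=p/(p-1)$ and $F_r(s)=\sgn(s)|s|^r$. The positive and negative parts of a self-adjoint $x$ are $x_\pm$.

\section{Preliminaries}\label{sec:pre}

\subsection{Trace inequalities}
For positive invertible $a,b\in\M$, let
\[
S(a\|b)=\tau(a\log a-a\log b-a+b).
\]
We use the following known facts.
\begin{enumerate}[(F1)]
\item The operator Jensen inequality: $E(a^\theta)\le(Ea)^\theta$ for $a\in\M_+$ and $0<\theta\le1$.
\item Data processing \cite{OP}: $S(E'a\|E'b)\le S(a\|b)$ for every trace-preserving conditional expectation $E'$.
\item The Birman--Koplienko--Solomyak inequality (see \cite[Section 2]{Ri}): if $s\ge1$, $0<\theta\le1$ and $a,b\in L_{\theta s}(\M)_+$, then $\|a^\theta-b^\theta\|_s\le\|a-b\|_{\theta s}^\theta$.
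\item The Ricard--Xu inequality \cite{RX}: $\|z\|_p^2\le\|Ez\|_p^2+(p-1)\|z-Ez\|_p^2$ for $p\ge2$.
\item Connes' joint distribution \cite{Co}: for positive measurable $g,h$ there is a probability measure $\nu$ on $[0,\infty)^2$ such that $\tau(\varphi(g)\psi(h))=\int\varphi(s)\psi(t)\dd\nu(s,t)$ whenever $\varphi(g)\in L_1(\M)$ and $\psi(h)\in\M$.
\end{enumerate}

For $r>1$, $g\in L_r(\M)_+$ and $h\in\M_+$, the deficit in Young's inequality is
\[
B_r(g,h)=\tau(g^r)-r\,\tau(gh^{r-1})+(r-1)\tau(h^r)\ge0 .
\]
For $1<r<2$ there is $c_r>0$ such that, for all $g,h\in\M_+$,
\begin{equation}\label{rep}
B_r(g,h)=c_r\int_0^\infty S(g+u\|h+u)\,u^{r-2}\dd u ;
\end{equation}
cf. \cite[Lemma 4.3]{GJXZ}. Indeed, for scalars $g,h>0$ both sides vanish at $g=h$ together with their first derivatives in $g$, and both second derivatives are constant multiples of $g^{r-2}$. The operator case follows from (F5).

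\begin{lemma}\label{deficit}
Let $g\in L_r(\M)_+$ and $h\in\M_+$.
\begin{enumerate}[(i)]
\item If $1<r<2$, $c\ge1$ and $\tau\big((g-ch)(Eh)^{r-1}\big)\ge0$, then
\[
B_r(g,h)\ge r(r-1)(c\log c-c+1)\,\tau\big((Eh)^r\big).
\]
\item If $r\ge2$, then, with the convention $h^0=1$,
\[
B_r(g,h)\ge(r-1)\|(g-h)h^{r/2-1}\|_2^2,\qquad B_r(g,h)\ge\|g-h\|_r^r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $b=Eh$. By \eqref{rep} and (F2), $B_r(g,h)\ge B_r(Eg,b)$ for bounded $g$, and hence for all $g$ by continuity in $L_r$. Expanding the definition gives
\begin{align*}
B_r(Eg,b)={}&B_r(Eg,cb)+r(c^{r-1}-1)\,\tau\big((g-ch)b^{r-1}\big)\\
&+(c^r-rc+r-1)\tau(b^r).
\end{align*}
The first two terms are nonnegative. For the third,
\[
\frac{c^r-rc+r-1}{r(r-1)}=\int_1^c(c-u)u^{r-2}\dd u\ge\int_1^c\frac{c-u}{u}\dd u=c\log c-c+1 .
\]

(ii) Let $\psi(u)=u^r-ru+r-1$ for $u\ge0$. Bernoulli's inequality gives
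\begin{align*}
\psi(u)-(r-1)(u-1)^2&=u\big(u^{r-1}-(r-1)u+r-2\big)\ge0,\\
\psi(u)-(u^{r/2}-1)^2&=2u^{r/2}-ru+r-2\ge0 .
\end{align*}
Put $u=s/t$, multiply by $t^r$, and integrate against the measure in (F5). This yields the first assertion and $B_r(g,h)\ge\|g^{r/2}-h^{r/2}\|_2^2$. Now apply (F3) with $s=r$ and $\theta=2/r$.
\end{proof}

\subsection{Beckner inequalities}
For $f\in\M_+$, let $D_q(f)=\tau(f^q)-\tau((Ef)^q)$. The next lemma is the integrated form of \cite[Theorem 4.4]{GJXZ}, whose argument we recall.

\begin{lemma}\label{beckner}
If \eqref{MLSI} holds, then $D_q(T_tf)\le e^{-\alpha t}D_q(f)$ for $1<q<2$ and $f\in\M_+$. Moreover, \eqref{PI} holds with $\lambda=\alpha/2$.
\end{lemma}

\begin{proof}
For invertible $f$, the derivative of $\Ent_E(T_tf)$ at $t>0$ is $-\Ef(T_tf,\log T_tf)$. Hence $\Ent_E(T_tf)\le e^{-\alpha t}\Ent_E(f)$. For any $f\in\M_+$, \eqref{rep} gives
\[
D_q(f)=B_q(f,Ef)=c_q\int_0^\infty\Ent_E(f+u)\,u^{q-2}\dd u,
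\]
and the first assertion follows. Letting $q\uparrow2$, we get $\|T_tf-Ef\|_2^2\le e^{-\alpha t}\|f-Ef\|_2^2$. This extends to all $f\in\M$ by adding scalars and taking real and imaginary parts. The spectral theorem then gives \eqref{PI}.
\end{proof}

\subsection{Chain rule estimates}
For $\eta>0$, define $\Ef_\eta$ and $\Gamma_\eta$ by replacing $A$ with $(\mathrm{id}-T_\eta)/\eta$. If $x\in\A$, then $\Gamma_\eta(x,x)\to\Gamma(x,x)$ in $L_2(\M)$ as $\eta\downarrow0$.

Following \cite[Section 2.3]{GJXZ}, form a Hilbert space from $\M\odot\M$ and the semi-inner product
\[
\langle w\otimes x,y\otimes z\rangle=\frac1{2\eta}\tau\big(x^*T_\eta(w^*y)z\big).
\]
It carries the commuting actions $L_a(y\otimes z)=ay\otimes z$ and $R_a(y\otimes z)=y\otimes za$. Put $\Omega=1\otimes1$ and $v(y)=(L_y-R_y)\Omega$. Expanding the inner products shows that, for $w,y,z\in\M$ and $x\in\M_{\rm sa}$,
\begin{equation}\label{bimod}
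\begin{gathered}
\langle v(y),v(z)\rangle=\Ef_\eta(y,z),\\
\langle v(x),L_wv(x)\rangle=\langle v(x),R_wv(x)\rangle=\tau(w\Gamma_\eta(x,x)).
\end{gathered}
\end{equation}
For $d\in\N_{\rm sa}$ we have $v(d)=0$, and so $v(dx)=L_dv(x)$. Therefore
\begin{equation}\label{linear}
\Gamma_\eta(x+d,x+d)=\Gamma_\eta(x,x),\qquad\Ef_\eta(dx,dx)=\tau(d^2\Gamma_\eta(x,x)).
\end{equation}

The maximum in \eqref{main1} comes from the following scalar inequality. For $\rho=\sigma$ it is a case of the comparison theorem for Stolarsky means \cite{Pa}.

\begin{lemma}\label{scalar}
Let $\rho,\sigma>0$, $p=\rho+\sigma>2$ and $M=\max\{2,\rho\sigma\}$. For $s,t\ge0$,
\[
(s^\rho-t^\rho)(s^\sigma-t^\sigma)\le M(s-t)^2\,\frac{s^{p-2}+t^{p-2}}2 .
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity, take $s=e^u$ and $t=e^{-u}$. The claim becomes
\[
(M-2)\cosh(pu)+M\cosh((p-4)u)+2\cosh((\rho-\sigma)u)\ge2M\cosh((p-2)u).
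\]
The weights on the left are nonnegative and sum to $2M$, and
\[
(M-2)p^2+M(p-4)^2+2(\rho-\sigma)^2-2M(p-2)^2=8(M-\rho\sigma)\ge0 .
\]
Since $w\mapsto\cosh(u\sqrt w)$ is convex and nondecreasing on $[0,\infty)$, Jensen's inequality applies.
\end{proof}

\begin{lemma}\label{chain}
Let $x\in\M_{\rm sa}$ and $p=2r>2$.
\begin{enumerate}[(i)]
\item $\Ef_\eta(F_r(x),F_r(x))\le\max\{2,r^2\}\,\tau(|x|^{p-2}\Gamma_\eta(x,x))$.
\item If $\eps(p-\eps)=2$, then $\Ef_\eta(x_+^{p-\eps},x_+^\eps)\le2\,\tau(x_+^{p-2}\Gamma_\eta(x,x))$.
\item Let $r\ge2$, $d\in\N_+$, $a=|x|^{r-1}$ and $U=F_r(x)+rdx$. Then
\[
\Ef_\eta(U,U)\le r^2\,\tau\big((a^2+ad+da+3d^2)\Gamma_\eta(x,x)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the joint spectral measure of $(L_x,R_x)$ at $\Omega$. For real continuous $\varphi,\psi,w$, \eqref{bimod} gives
\begin{align*}
\Ef_\eta(\varphi(x),\psi(x))&=\int(\varphi(s)-\varphi(t))(\psi(s)-\psi(t))\dd m,\\
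\tau(w(x)\Gamma_\eta(x,x))&=\int(s-t)^2\,\frac{w(s)+w(t)}2\dd m .
\end{align*}
Thus (ii) follows from Lemma \ref{scalar} and $|s_+-t_+|\le|s-t|$. For (i), use Lemma \ref{scalar} with $\rho=\sigma=r$. Points of opposite signs are covered because
\[
\frac{s^r+t^r}{s+t}\le\frac{s^r-t^r}{s-t},\qquad s>t\ge0 .
\]

For (iii), let $\theta(s,t)$ be the average of $|\cdot|^{r-1}$ over the segment from $s$ to $t$. Put $\Theta=\theta(L_x,R_x)$ and $\xi=v(x)$, so that $v(U)=r(\Theta+L_d)\xi$. From
\[
2\re\langle(\Theta-L_a)\xi,L_d\xi\rangle\le\tfrac12\|(\Theta-L_a)\xi\|^2+2\|L_d\xi\|^2
\]
we obtain
\begin{equation}\label{split}
\|(\Theta+L_d)\xi\|^2\le\|\Theta\xi\|^2+\tfrac12\|(\Theta-L_a)\xi\|^2+\langle\xi,L_{ad+da+3d^2}\,\xi\rangle .
\end{equation}
Write $u=|s|^{r-1}$ and $w=|t|^{r-1}$. Since $|\cdot|^{r-1}$ is convex, $0\le\theta\le(u+w)/2$. On this interval,
\[
\theta^2+\tfrac12(\theta-u)^2\le\tfrac12(u^2+w^2),
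\]
because the left side is convex in $\theta$ and the inequality holds at both endpoints. So the first two terms on the right of \eqref{split} sum to at most $\frac12\langle\xi,(L_{a^2}+R_{a^2})\xi\rangle$. We conclude by \eqref{bimod}.
\end{proof}

\section{The best constant from PI}\label{sec:PI}

We first show how the condition $Ex=0$ limits the conditional mean of $F_r(x)$.

\begin{lemma}\label{schwarz}
Let $x\in\M_{\rm sa}$ with $Ex=0$, and let $1<r<\ell$. Then
\[
\|EF_r(x)\|_2\le\frac{\sin\frac{\pi(r-1)}{2\ell}}{\sin\frac{\pi(r+1)}{2\ell}}\,\big\|(E|x|^\ell)^{r/\ell}\big\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $b=(E|x|^\ell+\delta)^{1/\ell}$. The function
\[
\Phi(z)=b^{-z/2}E\big(\sgn(x)|x|^z\big)b^{-z/2}
\]
is holomorphic on the strip $0<\re z<\ell$, and $\Phi(1)=0$. For $0<s<\ell$, (F1) gives $E|x|^s\le b^s$. Hence the completely positive map
\[
u\mapsto b^{-s/2}E\big(|x|^{s/2}u|x|^{s/2}\big)b^{-s/2}
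\]
is a contraction on $\M$. Taking $u=\sgn(x)|x|^{it}$ shows that $\|\Phi(s+it)\|_\infty\le1$.

The function $\omega(z)=\sin\frac{\pi(z-1)}{2\ell}\big/\sin\frac{\pi(z+1)}{2\ell}$ maps the strip conformally onto the unit disc and vanishes at $1$. By the Schwarz lemma, $\|\Phi(r)\|_\infty\le\omega(r)$. H\"older's inequality now yields
\[
\|EF_r(x)\|_2=\|b^{r/2}\Phi(r)b^{r/2}\|_2\le\omega(r)\|b^r\|_2 .
\]
Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of \eqref{main1} in Theorem \ref{main}]
The maps $T_t$ are $\N$-bimodular, so $x-Ex$ lies in $\A$ and has the same carr\'e du champ as $x$. We may therefore assume that $Ex=0$. We may also assume that $x\neq0$, $p>2$ and $\Gamma(x,x)\in L_{p/2}(\M)$. Put
\[
r=\frac p2,\qquad c=\max\{2,r^2\},\qquad g=\frac c\lambda\,\Gamma(x,x),\qquad h=x^2,\qquad B=B_r(g,h).
\]
We must show that $\Delta:=(\tau(g^r)-\tau(h^r))/r$ is nonnegative. By the definition of $B$,
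\begin{equation}\label{young}
\tau(gh^{r-1})-\tau(h^r)=\Delta-B/r .
\end{equation}

\smallskip\noindent\emph{\textbf{Step 1}: Two consequences of the spectral gap.}
For $U\in\M$, \eqref{PI} and the spectral theorem give
\begin{equation}\label{gap}
\frac{1-e^{-\lambda\eta}}{\eta}\,\|U-EU\|_2^2\le\Ef_\eta(U,U).
\end{equation}
Take $U=dx$, use \eqref{linear}, and let $\eta\downarrow0$. This gives
\begin{equation}\label{var}
c\,\tau(hd^2)\le\tau(gd^2),\qquad d\in\N_+ .
\end{equation}
With $U=F_r(x)$, Lemma \ref{chain}(i) gives in the same way $\tau(h^r)-\|EF_r(x)\|_2^2\le\tau(gh^{r-1})$. By \eqref{young},
\begin{equation}\label{basic}
\Delta\ge B/r-\|EF_r(x)\|_2^2 .
\end{equation}

\smallskip\noindent\emph{\textbf{Step 2}: The case $1<r<2$.}
Let $\theta=r-1$ and $\chi(c)=c\log c-c+1$. By \eqref{var} with $d^2=(Eh)^{r-1}$, Lemma \ref{deficit}(i) applies. Together with \eqref{basic} and Lemma \ref{schwarz} for $\ell=2$, it gives
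\[
\Delta\ge\Big(\theta\chi(c)-\tan^2\frac{\pi\theta}4\Big)\tau\big((Eh)^r\big).
\]
Suppose that $\theta\le1/2$. By convexity, $\tan(\pi\theta/4)\le2(\sqrt2-1)\theta$, so $\tan^2(\pi\theta/4)\le0.35\,\theta$. On the other hand, $\chi(c)\ge\chi(2)>0.38$.

Suppose that $\theta>1/2$. Then $c=(1+\theta)^2$ and $\tan(\pi\theta/4)\le\theta$. The function $\chi((1+\theta)^2)-\theta$ exceeds $0.07$ at $\theta=1/2$, and its derivative $4r\log r-1$ is positive for $r\ge3/2$. Thus $\Delta\ge0$ in both cases.

\smallskip\noindent\emph{\textbf{Step 3}: The case $r\ge2$.}
Here $c=r^2$. Let $b=(E|x|^{r+1})^{1/(r+1)}$, and rescale $x$ so that $\tau(b^{2r})=1$. Lemma \ref{schwarz} for $\ell=r+1$ gives
\[
\|EF_r(x)\|_2\le\omega:=\sin\frac{\pi(r-1)}{2(r+1)} .
\]
In view of \eqref{basic}, we may assume that $B\le r\omega^2$.

For $t>0$, put
\[
a=|x|^{r-1},\qquad d=tb^{r-1},\qquad X=\tau(hd^2),\qquad Z=\tau((g-h)d^2).
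\]
Then $\tau(|x|^{r+1}d)=t$ and $\|d^2\|_{r'}=t^2$. The element $U=F_r(x)+rdx$ satisfies $EU=EF_r(x)$ and $\|U\|_2^2=\tau(h^r)+2rt+r^2X$. Hence \eqref{gap} and Lemma \ref{chain}(iii) give
\begin{equation}\label{corr}
\tau(h^r)+2rt+r^2X-\omega^2\le\tau(gh^{r-1})+2\re\tau(gad)+3X+3Z .
\end{equation}
We have $\tau(gad)=t+\tau\big((g-h)h^{r/2-1}|x|d\big)$ and $\||x|d\|_2^2=X$. By the Cauchy--Schwarz inequality and Lemma \ref{deficit}(ii),
\[
2\re\tau(gad)\le2t+2\sqrt{\frac{BX}{r-1}}\le2t+\frac Br+\frac r{r-1}X\le2t+\frac Br+2X .
\]
Also, \eqref{var}, H\"older's inequality and Lemma \ref{deficit}(ii) give
\[
3X\le(r^2-1)X\le Z\le\|g-h\|_r\,t^2\le(r\omega^2)^{1/r}t^2 .
\]
Inserting these estimates and \eqref{young} into \eqref{corr}, we find
\begin{align*}
\Delta&\ge2(r-1)t-\omega^2+(r^2-5)X-3Z\\
&\ge2(r-1)t-\omega^2-\tfrac{10}3(r\omega^2)^{1/r}t^2 .
\end{align*}
Choose $t=\omega^2/(r-1)$. Since $\omega/(r-1)\le\pi/(2r+2)$ and $5\pi^2/6<8.25$,
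\[
\Delta\ge\omega^2\Big(1-8.25\,\frac{(r\omega^2)^{1/r}}{(r+1)^2}\Big).
\]
If $r\le5/2$, then $\omega\le\sin(3\pi/14)<0.63$, so $r\omega^2<1$, while $(r+1)^2\ge9$. If $r>5/2$, then $(r\omega^2)^{1/r}\le e^{1/e}<1.45$, while $(r+1)^2>12>8.25\cdot1.45$. Thus $\Delta\ge0$.
\end{proof}

The constant is unchanged for elements which are not self-adjoint.

\begin{corollary}
Assume \eqref{PI}. Let $2\le p<\infty$ and $x\in\M$ with $x,x^*x,xx^*\in\dom(A)$. Then
\[
\|x-Ex\|_p\le\frac{\max\{\sqrt2,p/2\}}{\sqrt\lambda}\bigg(\frac{\|\Gamma(x,x)^{1/2}\|_p^p+\|\Gamma(x^*,x^*)^{1/2}\|_p^p}2\bigg)^{1/p}.
\]
\end{corollary}

\begin{proof}
The semigroup $T_t\otimes\mathrm{id}_{M_2}$ has the same spectral gap. Apply \eqref{main1} to $x\otimes e_{12}+x^*\otimes e_{21}$, whose carr\'e du champ is $\Gamma(x^*,x^*)\oplus\Gamma(x,x)$.
\end{proof}

\section{The best constants from MLSI}\label{sec:MLSI}

The number $\kappa$ enters through the following description.

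\begin{lemma}\label{dawson}
The increasing function $\Psi(z)=\int_1^\infty(e^{z^2/u^2}-1)\dd u$, $z\ge0$, takes the value $1$ at a unique point $z_*$. We have $\kappa=2\Daw(z_*)=1/z_*$ and $0.85<z_*^2<7/8$.
\end{lemma}

\begin{proof}
Note that $\Daw'(z)=1-2z\Daw(z)$. Substituting $s=z/u$ and integrating by parts,
\[
\Psi(z)=1-e^{z^2}+2z\int_0^ze^{s^2}\dd s=1-e^{z^2}\Daw'(z).
\]
As $\Psi$ increases strictly from $0$ to $\infty$, the maximum of $\Daw$ is attained at $z_*$, and $2z_*\Daw(z_*)=1$. Finally,
\[
\Psi(z)=\sum_{n\ge1}\frac{z^{2n}}{n!\,(2n-1)} .
\]
This sum is less than $0.995$ at $z^2=0.85$. At $z^2=7/8$ its first two terms already add up to more than $1$.
\end{proof}

In the next two statements we assume \eqref{MLSI} and fix $p\ge4$. We also fix $x\in\A$ with $Ex=0$ and $H:=\|\Gamma(x,x)^{1/2}\|_p<\infty$. Let $\eps$ be the smaller root of $\eps(p-\eps)=2$, so that $2/p<\eps<0.6$. Put
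\[
q=\frac p{p-\eps},\qquad k=\frac{\eps pH^2}\alpha,\qquad\mu(u)=\Big(1-\frac k{u^2}\Big)_+^{1/(\eps q)}\quad(u>0).
\]

\begin{lemma}\label{speed}
Let $b\in\N_{\rm sa}$, $y=(x+b)_+$ and $N=\|y\|_p>0$. Then
\[
\|E(y^{p-1})\|_{p'}\ge\mu(N)\,N^{p-1}.
\]
\end{lemma}

\begin{proof}
Let $f=y^{p-\eps}$, so that $f^q=y^p$ and $f^{q-1}=y^\eps$. By Lemma \ref{beckner} and $B_q(T_\eta f,f)\ge0$,
\[
(1-e^{-\alpha\eta})D_q(f)\le\tau(f^q)-\tau((T_\eta f)^q)\le q\eta\,\Ef_\eta(y^{p-\eps},y^\eps).
\]
Apply Lemma \ref{chain}(ii) to $x+b$, use \eqref{linear}, and let $\eta\downarrow0$. Since $2q=\eps p$, we obtain
\[
D_q(f)\le\frac{\eps p}\alpha\,\tau(y^{p-2}\Gamma(x,x))\le kN^{p-2}.
\]
In other words,
\begin{equation}\label{low}
\|Ef\|_q^q\ge N^p(1-k/N^2).
\end{equation}

We now bound $\|Ef\|_q$ from above by interpolating the function $z\mapsto E(y^{p-z})$ on $0\le\re z\le1$. On $\re z=0$ its $L_1$-norm is at most $N^p$. To treat $\re z=1$, let $w\in\N$ with $\|w\|_p=1$, and write $w=w_1w_2$ with $w_j\in\N$ and $\|w_j\|_{2p}=1$. By the Cauchy--Schwarz and H\"older inequalities,
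\[
|\tau(y^{p-1+it}w)|\le\tau(y^{p-1}w_1w_1^*)^{1/2}\,\tau(y^{p-1}w_2^*w_2)^{1/2}\le\|E(y^{p-1})\|_{p'} .
\]
So $\|E(y^{p-1+it})\|_{p'}\le\|E(y^{p-1})\|_{p'}$. Since $1/q=(1-\eps)+\eps/p'$, complex interpolation gives
\[
\|Ef\|_q\le N^{p(1-\eps)}\|E(y^{p-1})\|_{p'}^\eps=N^{p/q}\bigg(\frac{\|E(y^{p-1})\|_{p'}}{N^{p-1}}\bigg)^\eps .
\]
Comparison with \eqref{low} proves the lemma.
\end{proof}

\begin{proposition}\label{oneside}
We have
\[
\|x_+\|_p^2\le\frac k{1-e^{-\eps qz_*^2}}\le\frac{\kappa^2}\alpha\Big(p+1-\frac{0.9}p\Big)H^2 .
\]
\end{proposition}

\begin{proof}
Let $N_0=\|x_+\|_p$. For the first inequality we may assume that $N_0^2>k$, so that $\mu(N_0)>0$.

\smallskip\noindent\emph{\textbf{Step 1}: Steepest ascent in $\N$.}
Fix $\delta>0$ and let $b_0=0$. Given $b_n\in\N_+$, put $y_n=(x+b_n)_+$ and $N_n=\|y_n\|_p$. Let $w_n\in\N_+$ be the multiple of $(E(y_n^{p-1}))^{p'-1}$ with $\|w_n\|_p=1$, and set $b_{n+1}=b_n+\delta w_n$. By H\"older's inequality and $y_{n+1}\ge x+b_{n+1}$,
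\[
N_{n+1}N_n^{p-1}\ge\tau\big((x+b_n+\delta w_n)y_n^{p-1}\big)=N_n^p+\delta\|E(y_n^{p-1})\|_{p'} .
\]
Lemma \ref{speed} gives $N_{n+1}\ge N_n+\delta\mu(N_n)$. In particular $y_n\ne0$ at every stage. Define
\[
u_0=N_0,\qquad u_{n+1}=u_n+\delta\mu(u_n).
\]
As $\mu$ is nondecreasing, $u_n\le N_n$ for all $n$.

\smallskip\noindent\emph{\textbf{Step 2}: The constraint at infinity.}
We have $E(x+b_n)=b_n$ and $\|b_n\|_p\le n\delta$. By (F4),
\[
u_n\le\|x+b_n\|_p\le\big(n^2\delta^2+(p-1)\|x\|_p^2\big)^{1/2}.
\]
Hence $\limsup_n(u_n-n\delta)\le0$, which means that
\[
N_0\le\sum_{n\ge0}\delta(1-\mu(u_n))=\sum_{n\ge0}(u_{n+1}-u_n)\Big(\frac1{\mu(u_n)}-1\Big).
\]
This is a Riemann sum, of mesh at most $\delta$, for a nonnegative nonincreasing function. It exceeds the integral by at most $\delta/\mu(N_0)$. Letting $\delta\downarrow0$, we get
\begin{equation}\label{ode}
N_0\le\int_{N_0}^\infty\Big(\frac1{\mu(u)}-1\Big)\dd u .
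\end{equation}
Write $\mu(N_0)=e^{-z^2}$ with $z\ge0$. For $u\ge N_0$, Bernoulli's inequality gives $1-k/u^2\ge(1-k/N_0^2)^{N_0^2/u^2}$. Thus $1/\mu(u)\le e^{z^2N_0^2/u^2}$, and \eqref{ode} yields $\Psi(z)\ge1$. Therefore $z\ge z_*$, that is, $1-k/N_0^2\le e^{-\eps qz_*^2}$. This is the first inequality.

\smallskip\noindent\emph{\textbf{Step 3}: The constant.}
For $s>0$ we have $s/(1-e^{-s})=\frac s2+\frac s2\coth\frac s2\le1+\frac s2+\frac{s^2}{12}$. Since $z_*=1/\kappa<1$,
\[
\frac k{1-e^{-\eps qz_*^2}}\le\frac{\kappa^2H^2}\alpha\Big(p-\eps+\frac{\eps p}2+\frac{\eps^2pq}{12}\Big).
\]
Here $\eps p=2+\eps^2<2.36$ and $q<1.2$. So the last bracket is at most
\[
p+1-\eps+0.3\,\eps+0.25\,\eps=p+1-0.45\,\eps\le p+1-0.9/p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{main2} in Theorem \ref{main}]
Let $2\le p\le4$. By Lemma \ref{beckner}, we may apply \eqref{main1} with $\lambda=\alpha/2$. Together with Lemma \ref{dawson}, this gives
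\[
K_p^2\le\max\{4,p^2/2\}\le2p\le\tfrac87(p+3)\le\kappa^2(p+3).
\]
Now let $p\ge4$ and $Ex=0$. Apply Proposition \ref{oneside} to $x$ and $-x$, and use $\|x\|_p^p=\|x_+\|_p^p+\|x_-\|_p^p$. By convexity, $4^{1/p}\le1+4(\sqrt2-1)/p\le1+1.66/p$. Hence
\[
\frac{K_p^2}{\kappa^2}\le\Big(1+\frac{1.66}p\Big)\Big(p+1-\frac{0.9}p\Big)=p+2.66+\frac{0.76}p-\frac{1.494}{p^2}\le p+2.8 .
\]
Finally, $p+2.8\le1.7p$ and $\kappa^2<1/0.85$, so $K_p^2\le2p$ as well.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples prove the optimality in Theorem \ref{main}(i). The last two, combined with \eqref{main2}, prove \eqref{main3}. All four semigroups are standard.

\subsection{The two-point space}
Give two points the masses $\delta$ and $1-\delta$, and let $A=\mathrm{id}-E$. Then $\lambda=1$. If $x$ is the indicator of the first point, $\Gamma(x,x)$ equals $(1-\delta)/2$ at that point and $\delta/2$ at the other. For $p>2$ and $\delta\downarrow0$,
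\[
\|x-Ex\|_p^p\sim\delta,\qquad\|\Gamma(x,x)^{1/2}\|_p^p\sim2^{-p/2}\delta .
\]
So the numerator in \eqref{main1} must be at least $\sqrt2$.

\subsection{The exponential measure}
Consider the form $\int|f'|^2\dd m$ on $[0,\infty)$, where $\mathrm dm=2e^{-2t}\dd t$. Here $\Gamma(f,f)=|f'|^2$. For real bounded $f$ in the form domain with $f(0)=0$, integration by parts gives $\int f^2\dd m=\int ff'\dd m$. Hence $\|f\|_2\le\|f'\|_2$, and \eqref{PI} holds with $\lambda=1$.

Take a real nonzero $\varphi\in C_c^\infty(1,2)$ and let $x_n(t)=e^{2t/p}\varphi(t/n)$. Then $Ex_n\to0$, and
\[
\|x_n\|_p^p=2n\int_1^2|\varphi|^p\dd s,\qquad\|x_n'\|_p^p=2n\int_1^2\Big|\frac2p\varphi+\frac1n\varphi'\Big|^p\dd s .
\]
Letting $n\to\infty$ shows that the numerator in \eqref{main1} must be at least $p/2$.

\subsection{Matrix-valued functions on the cube}
Let $\M=L_\infty(\{-1,1\}^n)\otimes M_{n+1}$, with coordinates $\xi_1,\dots,\xi_n$. Let $E_j$ average over $\xi_j$, and let $A=\sum_j(\mathrm{id}-E_j)$. It is known that \eqref{MLSI} holds with $\alpha=2$; we include the short argument.

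Let $f$ be positive and invertible. Put $w=f-E_jf$, $f_s=E_jf+sw$ and $\phi(s)=S(f_s\|E_jf)$ for $|s|\le1$. Then $\phi$ is even, $\phi(0)=0$, and
\[
\phi''(s)=\int_0^\infty\tau\big(w(f_s+u)^{-1}w(f_s+u)^{-1}\big)\dd u .
\]
By Lieb's theorem \cite{Li}, this integral is a convex function of $f_s$. So $\phi''$ is even and convex, and hence nondecreasing on $[0,1]$. It follows that $2\phi(1)\le\phi'(1)=\tau(w\log f)$. With $P_j=E_1\cdots E_{j-1}$, (F2) gives
\[
\Ent_E(f)=\sum_jS(P_jf\|P_jE_jf)\le\sum_jS(f\|E_jf)\le\tfrac12\Ef(f,\log f).
\]

Now take the row and column example from the theory of noncommutative Khintchine inequalities:
\[
x=\sum_{j=1}^n\xi_j(e_{0j}+e_{j0}),\qquad\Gamma(x,x)=ne_{00}+\sum_{j=1}^ne_{jj}.
\]
We have $Ex=0$, and the nonzero eigenvalues of $x$ are $\pm\sqrt n$. For $p>2$,
\[
\frac{\|x\|_p^p}{\|\Gamma(x,x)^{1/2}\|_p^p}=\frac{2n^{p/2}}{n^{p/2}+n}\longrightarrow2\qquad(n\to\infty).
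\]
Thus $K_p\ge2^{1/2+1/p}$. Letting $p\downarrow2$ proves the first identity in \eqref{main3}.

\subsection{The Ornstein--Uhlenbeck semigroup}
For the standard Gaussian measure on $\mathbb R$ and $Af=-f''+tf'$, Gross' inequality \cite{Gr} is \eqref{MLSI} with $\alpha=2$. We use the test function from Muckenhoupt's criterion \cite{Mu}. Let $R=z_*\sqrt{2p}$. Choose a smooth even $\varphi:\mathbb R\to[0,1]$ which equals $1$ on $[-R,R]$ and vanishes outside $[-R-1,R+1]$. Put
\[
x(t)=\int_0^t\varphi(s)e^{s^2/(2p)}\dd s .
\]
Then $Ex=0$ and $\|x'\|_p\le(2R+2)^{1/p}\to1$ as $p\to\infty$. Integrating over $[R,R+1]$ only, we get
\[
\|x\|_p\ge x(R)\bigg(\frac{e^{-(R+1)^2/2}}{\sqrt{2\pi}}\bigg)^{1/p}=(1-o(1))\sqrt{2p}\,\Daw(z_*).
\]
Hence $K_p\ge\sqrt2\,\|x\|_p/\|x'\|_p\ge(1-o(1))\kappa\sqrt p$. This completes the proof of Theorem \ref{main}.

\begin{remark}\label{below2}
A classical example shows that the range $p\ge2$ cannot be enlarged. Let $1\le p<2$ and $p-1<\sigma<1$. Consider the form $\int|f'|^2\dd m$ on $[-1,1]$, where the probability measure $m$ has density proportional to $|t|^\sigma$. Since $|t|^{-\sigma}$ is integrable, $(\operatorname{osc}f)^2\le C\Ef(f,f)$. This gives \eqref{PI}. It also gives \eqref{MLSI}, because for $f>0$ of mean one,
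\[
\Ent_E(f)\le\|f-(E\sqrt f)^2\|_2^2\le4(\operatorname{osc}\sqrt f)^2\le C\Ef(f,\log f).
\]
However, a smooth step $x$ rising from $0$ to $1$ on $[\delta,2\delta]$ has $\|x'\|_p^p=O(\delta^{\sigma+1-p})\to0$, while $\|x-Ex\|_p\to1/2$.
\end{remark}

\end{document}
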